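# Stable hopfions with arbitrary twist and vorticity in Lee-Huang-Yang superfluids

Claude

*Autonomous unpublished manuscript*

## Abstract

When the mean-field interactions in a binary Bose-Einstein condensate cancel, the gas becomes a Lee-Huang-Yang (LHY) superfluid with purely quartic self-repulsion. In an isotropic harmonic trap, stable hopfions of this medium were recently found numerically for twist $s=1$ and vorticity $m\le4$, while none were found for $s>1$. We prove that both restrictions disappear under an arbitrarily small deformation of the trap. A single convex trap, as close to the isotropic harmonic one as desired, supports spectrally stable hopfions with all values of $m$ and $s$. These are small-norm states, whose twist is the net circulation of the vortex rings in the cloud. Near the aspect ratio $2$, each pair $(m,s)$ is realized by a stable stack of exactly $s$ co-rotating rings, with an explicit limiting shape. Hopfions with all $m$ and $s$ also exist in purely harmonic traps of generic aspect ratio. In the exactly isotropic trap, they require a finite amplitude.

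## 1. Introduction

Three-dimensional (3D) states with large topological charges are difficult to stabilize, because their vortex cores tend to bend and split. Binary Bose-Einstein condensates (BECs) are a flexible setting for this problem. Quantum fluctuations add the Lee-Huang-Yang (LHY) term [1,2] to the Gross-Pitaevskii equation (GPE), and the mean-field terms can be tuned to cancel. The resulting LHY superfluid was proposed in Ref. [3] and observed in Ref. [4].

A hopfion in a scalar condensate combines an axial vortex of charge $m$ with a second phase winding, the twist $s$, in the meridional half-plane. Its Hopf number is $ms$. Stable states with $m=s=1$ were predicted in media with spatially growing repulsion [5], in rotating condensates [6], and in harmonic-oscillator (HO) traps [7]. Zhao et al. [8] reached $s=1$, $m\le7$ for quantum droplets in a toroidal potential. Dong, Fan, Malomed and Kartashov [9] obtained stable hopfions with $s=1$, $m\le4$ in the LHY superfluid in an isotropic HO trap. These states require a threshold norm that grows with $m$, and no solutions with $s>1$ were found. The stability results of Refs. [5–9] rest on numerical computations.

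This leaves two questions. Can a trap of the HO type hold hopfions with $s>1$? Can they be stable for all $m$ and $s$, without a toroidal channel or a pinning barrier? We answer both affirmatively, by rigorous analysis near the linear limit.

We use several known ideas. Crasovan et al. [10] built stacks of counter-rotating rings from two degenerate HO modes in quadrature, and Bisset et al. [11] studied their bifurcations and spectra. Co-rotating pairs of rings were found numerically in Ref. [12]. The Lyapunov-Schmidt reduction and Krein signatures are standard tools for weakly nonlinear trapped states [13]. Zezyulin et al. [14] showed in 1D that weak anharmonicity stabilizes excited states by making the spectrum non-equidistant. The new ingredients here are a classification of the dangerous resonances for all quantum numbers, the control of one resonance that survives in every separable trap, and a method for prescribing the twist near any aspect ratio.

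Section 2 defines the model. Section 3 states and proves the results and discusses their scope. Section 4 concludes.

## 2. The model

The scaled GPE of the LHY superfluid is [3,9]

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+V\psi+|\psi|^3\psi. \tag{1}
$$

We rescale the radial trap frequency to $1$. In cylindrical coordinates $(\rho,\theta,z)$, with $\zeta=\sqrt\lambda\,z$, the trap is

$$
V=\tfrac12(\rho^2+\lambda^2z^2)+\beta\big(e^{-\alpha\rho^2}+\lambda e^{-\alpha\zeta^2}\big)+\gamma G,\qquad G=e^{-\alpha(\rho^2+\zeta^2)}. \tag{2}
$$

Here $\lambda>0$ is the aspect ratio. The corrections represent a Gaussian beam, a light sheet and a Gaussian spot. For small $\beta$ and $\gamma$ the trap is strictly convex. The trap of Ref. [9] has $\lambda=1$ and $\beta=\gamma=0$. To exclude accidental coincidences, we fix $\alpha>0$ to be any transcendental number.

Stationary states $\psi=\phi(\rho,\zeta)e^{im\theta-i\mu t}$, with $m\ge0$, obey

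$$
(H_m-\mu+|\phi|^3)\phi=0,\qquad H_l=H_l^\perp+\lambda H^\parallel+\gamma G, \tag{3}
$$

$$
H_l^\perp=-\frac12\Big(\partial_\rho^2+\frac1\rho\partial_\rho-\frac{l^2}{\rho^2}\Big)+\frac{\rho^2}2+\beta e^{-\alpha\rho^2},\qquad
H^\parallel=-\frac12\partial_\zeta^2+\frac{\zeta^2}2+\beta e^{-\alpha\zeta^2}.
$$

Integrals use the measure $2\pi\rho\,d\rho\,d\zeta$, or its relevant factor. Solutions are sought in the domain $\mathcal D$ of $H_m$. This space does not depend on $\lambda,\beta,\gamma$, and it embeds in $L^2\cap L^\infty$.

The normalized linear modes are defined by

$$
H_l^\perp\chi_{jl}=\varepsilon_{jl}\chi_{jl},\qquad H^\parallel h_n=e_nh_n,\qquad j,n=0,1,\dots
$$

We take them real and positive at large positive argument. The function $\chi_{jl}$ has $j$ simple positive zeros. The function $h_n$ has $n$ simple zeros and parity $(-1)^n$. At $\beta=0$ these are the Laguerre and Hermite functions, with $\varepsilon_{jl}=2j+|l|+1$ and $e_n=n+\frac12$. The Gaussian terms shift each eigenvalue by at most $|\beta|$. The eigenvalues of each operator are simple, so they and the modes are analytic in $\beta\in\mathbb R$ [15].

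A vortex ring is a zero of $\phi$ at $\rho>0$ where the Jacobian $\partial(\operatorname{Re}\phi,\operatorname{Im}\phi)/\partial(\rho,\zeta)$ is nonzero. Its circulation is the sign of the Jacobian. We count the rings inside the cloud, as follows. Fix a tolerance $\tau>0$, as small as desired. A solution is an **$(m,s)$ hopfion**, with $s\ne0$, if some ball centered at the origin has two properties:

- It contains more than the fraction $1-\tau$ of the norm.
- The only zeros of $\phi/\rho^m$ in the closed ball are finitely many interior vortex rings, whose circulations sum to $s$.

Thus the phase winds by $2\pi s$ around the meridional section of the ball. The reflection $z\to-z$ reverses $s$, so it suffices to consider $s\ge1$.

To examine stability, we add $fe^{ik\theta-i\Omega t}+g^*e^{-ik\theta+i\Omega^*t}$ to $\phi$. This gives the Bogoliubov-de Gennes problem for $\xi=(f,g)$,

$$
\mathcal L_k\xi=\Omega\sigma_3\xi,\qquad
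\mathcal L_k=\begin{pmatrix}H_{m+k}-\mu+\frac52|\phi|^3&\frac32|\phi|\phi^2\\[2pt] \frac32|\phi|\phi^{*2}&H_{m-k}-\mu+\frac52|\phi|^3\end{pmatrix}, \tag{4}
$$

where $\sigma_3=\operatorname{diag}(1,-1)$. Its spectrum is discrete and symmetric under complex conjugation. As in Ref. [9], **stable** means that no eigenmode grows: every $\Omega$ is real, for every integer $k$.

## 3. Analytical results

A property holds for *generic* $\lambda$ if it holds on a countable intersection of open dense subsets of $(0,\infty)$. By Baire's theorem, such a set is dense.

**Theorem 1 (all charges in one trap).** *There is a countable set $\mathcal B\subset\mathbb R$ with the following property. Let $\beta\notin\mathcal B$ and $\gamma=0$. For generic $\lambda$, the trap (2) supports stable $(m,s)$ hopfions for all $m\ge0$ and $s\ge1$, each in an interval of $\mu$. In particular, there are such traps with $|\lambda-1|$ and $|\beta|$ arbitrarily small.*

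**Theorem 2 (exactly $s$ co-rotating rings).** *Fix $m\ge0$, $s\ge1$ and $a>0$. For every sufficiently small $\beta\ne0$, there is a nonempty open set of $(\lambda,\gamma,\mu)$ in which Eq. (3) has a stable $(m,s)$ hopfion with exactly $s$ rings, all of circulation $+1$. As the amplitude and then $\beta$ tend to zero, $(\lambda,\gamma,\mu)\to(2,0,m+2s+2)$, and the normalized profile tends to a multiple of*

$$
\rho^me^{-\rho^2/2-z^2}\left[a\sqrt{\frac{2s}{m+1}}\,(\rho^2-m-1)\,\mathsf H_{s-1}(\sqrt2z)+i\,\mathsf H_s(\sqrt2z)\right], \tag{5}
$$

*where $\mathsf H_n$ are the Hermite polynomials. If $a$ is sufficiently small, one may take $\gamma=0$.*

The rings of state (5) have radius $\sqrt{m+1}$ and lie at the zeros of $\mathsf H_s(\sqrt2z)$.

**Theorem 3 (purely harmonic traps).** *Let $\beta=\gamma=0$.*

*(a) For generic $\lambda$, $(m,s)$ hopfions exist for all $m\ge0$ and $s\ge1$.*

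*(b) For $\lambda=1$, every hopfion satisfies $\mu\ge m+7/2$ and $\max|\phi|^3\ge1/8$.*

We first construct the stationary states, then analyze their stability, and finally choose the quantum numbers.

### 3.1. Stationary states

A *doublet* is specified by $m\ge0$, odd $j\ge1$, and $n'>n\ge0$ with $n'-n$ odd. Define

$$
u=\chi_{jm}h_n,\qquad v=\chi_{0m}h_{n'},\qquad w_+=\chi_{jm}h_{n'},\qquad w_-=\chi_{0m}h_n,
$$

$$
\Delta=\varepsilon_{jm}-\varepsilon_{0m},\qquad \lambda_0=\frac{\Delta}{e_{n'}-e_n}. \tag{6}
$$

Let $H_l^0$ denote $H_l$ at $\lambda=\lambda_0$, $\gamma=0$. Then $u$ and $v$ are eigenmodes of $H_m^0$ with opposite parities in $\zeta$ and a common energy $E$. The modes $w_\pm$ have energies $E\pm\Delta$.

For small $\eta>0$, set

$$
\phi=\eta^{1/3}\varphi,\qquad \lambda=\lambda_0+\eta\Lambda,\qquad \gamma=\eta\Gamma,\qquad \mu=E+\eta\nu.
$$

Equation (3) becomes

$$
(H_m^0-E)\varphi+\eta\,(T+|\varphi|^3)\varphi=0,\qquad T=\Lambda H^\parallel+\Gamma G-\nu. \tag{7}
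$$

Fix $a>0$ and $\Gamma_0\in\mathbb R$, and put $\varphi_0=au+iv$. Since $e_n\ne e_{n'}$, the equations

$$
\nu_0-\Lambda_0e_n=\int(\Gamma_0G+|\varphi_0|^3)u^2,\qquad
\nu_0-\Lambda_0e_{n'}=\int(\Gamma_0G+|\varphi_0|^3)v^2 \tag{8}
$$

determine $\Lambda_0$ and $\nu_0$. Let $T_0$ be the corresponding operator $T$, and let $\Pi$ be the orthogonal projector onto $\operatorname{span}(u,v)$. Then

$$
\Pi\,(T_0+|\varphi_0|^3)\,\Pi=0. \tag{9}
$$

Indeed, the diagonal elements vanish by (8), and the off-diagonal ones vanish by parity. By the *linear limit* we mean $(\eta,\Lambda,\Gamma,\nu)\to(0^+,\Lambda_0,\Gamma_0,\nu_0)$.

**Lemma 1.** *Suppose that $E$ is exactly a double eigenvalue of $H_m^0$. For all parameters sufficiently near the linear limit, Eq. (7) has a solution $\varphi$, which tends to $\varphi_0$ in $\mathcal D$. If $h_n$ and $h_{n'}$ have no common zero, this solution has exactly $jn'$ rings in the cloud, and its twist is*

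$$
S(n,n')=\sum_{\zeta:\,h_{n'}(\zeta)=0}\operatorname{sgn}\big[h_n(\zeta)h_{n'}'(\zeta)\big]. \tag{10}
$$

*Proof.* We work in the real subspace defined by $\varphi(\rho,-\zeta)=(-1)^n\varphi^*(\rho,\zeta)$, which Eq. (7) preserves. There the kernel of $H_m^0-E$ is spanned by $u$ and $iv$. For $\eta>0$, Eq. (7) is equivalent to

$$
(H_m^0-E)\varphi+[\Pi+\eta(1-\Pi)](T+|\varphi|^3)\varphi=0.
$$

The left side is a $C^1$ function of $\varphi\in\mathcal D$ and the parameters, with values in $L^2$. By (9), it vanishes at $\varphi_0$ in the linear limit.

Its derivative in $\varphi$ at that point is block triangular. The block on the range of $1-\Pi$ is the invertible operator $H_m^0-E$. By (9), the block on vectors $c_1u+ic_2v$, with real $c_{1,2}$, has the quadratic form

$$
3\int|\varphi_0|\,(ac_1u^2+c_2v^2)^2.
$$

This form is positive definite, so the implicit function theorem gives the solution.

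To locate the zeros, regard $\varphi/\rho^m$ as a function on $\mathbb R^{2m+2}\times\mathbb R$, radial in the first factor. This identification is unitary up to a constant and removes the centrifugal term. The function therefore solves a uniformly elliptic equation with locally bounded coefficients, and it converges in $L^2$. Interior elliptic estimates give $\varphi/\rho^m\to\varphi_0/\rho^m$ in $C^1$ on compact sets, including the axis.

The limit vanishes exactly where $\chi_{jm}(\rho)=h_{n'}(\zeta)=0$ and $\rho>0$. At these $jn'$ points the Jacobian of $\varphi_0$ is $a\chi_{0m}\chi_{jm}'h_nh_{n'}'\ne0$. Choose a ball that contains these points in its interior and holds more than the fraction $1-\tau$ of the norm of $\varphi_0$. The $C^1$ convergence preserves the number and signs of the zeros in this ball. Since $j$ is odd, the signs of $\chi_{jm}'$ at the radial nodes sum to $+1$, which gives (10). ∎

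### 3.2. Stability

Consider pairs of product eigenmodes, one of $H_{m+k}^0$ and one of $H_{m-k}^0$, whose energies sum to $2E$. We call the doublet *nonresonant* if every such pair has $k=0$ and is one of

$$
\{u,u\},\qquad\{v,v\},\qquad\{u,v\},\qquad\{w_+,w_-\}. \tag{11}
$$

In that case $E$ is exactly a double eigenvalue of $H_m^0$, and $E\pm\Delta$ are simple eigenvalues. The last pair in (11) is present in every separable trap. Its effect is governed by

$$
A=\Gamma_0D+\int|\varphi_0|^3\Big[\tfrac52(w_+^2+w_-^2)-u^2-v^2\Big],\qquad
B=3a\int|\varphi_0|\,u^2v^2, \tag{12}
$$

where

$$
D=\int G\,(\chi_{jm}^2-\chi_{0m}^2)(h_{n'}^2-h_n^2).
$$

**Lemma 2.** *If the doublet is nonresonant and $|A|>2B$, all solutions of Lemma 1 sufficiently near the linear limit are stable.*

*Proof.* Suppose that Eq. (4) has a nonreal eigenvalue $\Omega$ along a sequence approaching the linear limit. The index $k$ may vary along the sequence.

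*Step 1: reduction to three frequencies.* Both forms in $\langle\xi,\mathcal L_k\xi\rangle=\Omega\langle\xi,\sigma_3\xi\rangle$ are real, so both vanish. We can therefore normalize $\xi$ so that

$$
\|f\|=\|g\|=1,\qquad\langle\xi,\mathcal L_k\xi\rangle=0. \tag{13}
$$

We have $\max|\phi|\to0$ and $H_l\ge|l|-\text{const}$. Hence (13) bounds $k$, $\langle f,H_{m+k}f\rangle$ and $\langle g,H_{m-k}g\rangle$. The inner product of the first row of (4) with $f$ then bounds $\Omega$.

The form domain of the oscillator embeds compactly in $L^2$. Along a subsequence, $k$ is therefore constant, $\Omega\to\Omega_\infty$, and $f,g$ converge in $L^2$ to unit vectors satisfying

$$
H_{m+k}^0f_\infty=(E+\Omega_\infty)f_\infty,\qquad H_{m-k}^0g_\infty=(E-\Omega_\infty)g_\infty.
$$

By nonresonance, $k=0$ and $\Omega_\infty\in\{0,\pm\Delta\}$.

For $k=0$ we have, in the norm of operators $\mathcal D^2\to(L^2)^2$,

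$$
\mathcal L_0=(H_m^0-E)+\eta\mathcal M+o(\eta),\qquad
\mathcal M=\begin{pmatrix}T_0+\frac52|\varphi_0|^3&\frac32|\varphi_0|\varphi_0^2\\[2pt] \frac32|\varphi_0|\varphi_0^{*2}&T_0+\frac52|\varphi_0|^3\end{pmatrix}. \tag{14}
$$

Consequently, the spectral projectors of $\sigma_3\mathcal L_0$ for small circles around $0$ and $\pm\Delta$ differ from their limits by $O(\eta)$, as maps into $\mathcal D^2$.

*Step 2: $\Omega_\infty=0$.* The spectral subspace is four-dimensional. Its vectors have the form $\xi_0+O(\eta\|\xi_0\|)$, where $\xi_0=(f_0,g_0)$ and $f_0,g_0\in\operatorname{span}(u,v)$. Since $H_m^0-E$ annihilates $\xi_0$, the quadratic form of $\mathcal L_0$ on this subspace is $\eta\langle\xi_0,\mathcal M\xi_0\rangle+o(\eta)\|\xi_0\|^2$. By (9),

$$
\langle\xi_0,\mathcal M\xi_0\rangle=\frac32\int|\varphi_0|\,\big|\varphi_0^*f_0+\varphi_0g_0\big|^2. \tag{15}
$$

Write $f_0=f_1\varphi_0+f_2\varphi_0^*$ and $g_0=g_1\varphi_0^*+g_2\varphi_0$. Then

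$$
\varphi_0^*f_0+\varphi_0g_0=(f_1+g_1)|\varphi_0|^2+f_2\varphi_0^{*2}+g_2\varphi_0^2.
$$

The three functions on the right are linearly independent, because the phase of $\varphi_0$ takes a continuum of values. Thus (15) has three positive directions. Near the linear limit, so does the exact form.

The exact spectral subspace also contains the gauge mode $(\phi,-\phi^*)$, which $\mathcal L_0$ annihilates. The form is therefore nonnegative on this subspace and vanishes only on multiples of the gauge mode. By (13), $\xi$ is such a multiple. Then $\Omega=0$, a contradiction.

*Step 3: $\Omega_\infty=\pm\Delta$.* By the symmetry $(f,g,\Omega)\to(g^*,f^*,-\Omega^*)$, it suffices to treat $+\Delta$. The limiting spectral subspace is spanned by $(w_+,0)$ and $(0,w_-)$. Using $w_+w_-=uv$ and parity, the matrix of $\sigma_3\mathcal M$ in this basis is

$$
\begin{pmatrix}A_+&iB\\ iB&-A_-\end{pmatrix},\qquad A_\pm=\big\langle w_\pm,(T_0+\tfrac52|\varphi_0|^3)w_\pm\big\rangle.
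$$

Equations (8) give $A_++A_-=A$. Degenerate perturbation theory [15] yields exactly two eigenvalues near $\Delta$:

$$
\Omega=\Delta+\frac\eta2\Big[A_+-A_-\pm\sqrt{A^2-4B^2}\Big]+o(\eta). \tag{16}
$$

For $|A|>2B$ their real parts differ, so they are not complex conjugates of each other. By the conjugation symmetry of the spectrum, both are exactly real. This is again a contradiction. ∎

The criterion is sharp: if $|A|<2B$, Eq. (16) gives an oscillatory instability.

### 3.3. Removal of the other resonances

At $\beta=0$ the levels are equidistant and nonresonance fails. An arbitrarily weak Gaussian correction restores it.

**Lemma 3.** *Every doublet is nonresonant for all $\beta$ outside a countable set, and for all sufficiently small $\beta\ne0$.*

*Proof.* Take two modes with quantum numbers $(j_1,m+k,n_1)$ and $(j_2,m-k,n_2)$. We may assume $k\ge0$. By (6), their total energy minus $2E$ equals

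$$
F(\beta)=\varepsilon_{j_1,m+k}+\varepsilon_{j_2,m-k}-(2-c)\varepsilon_{jm}-c\,\varepsilon_{0m},\qquad
c(\beta)=\frac{e_{n_1}+e_{n_2}-2e_n}{e_{n'}-e_n}.
$$

This function is analytic on $\mathbb R$. We show that $F'(0)\ne0$ unless the pair is listed in (11).

Let $c_0=c(0)$, a rational number. First-order perturbation theory gives

$$
F'(0)=\int e^{-\alpha\rho^2}P+\frac{2j}{n'-n}\int e^{-\alpha\zeta^2}Q, \tag{17}
$$

where, with all modes taken at $\beta=0$,

$$
P=\chi_{j_1,m+k}^2+\chi_{j_2,m-k}^2-(2-c_0)\chi_{jm}^2-c_0\chi_{0m}^2,
$$

$$
Q=h_{n_1}^2+h_{n_2}^2-(2-c_0)h_n^2-c_0h_{n'}^2.
$$

Both $\pi e^{\rho^2}P$ and $\sqrt\pi e^{\zeta^2}Q$ are even polynomials with rational coefficients. With $\kappa=(1+\alpha)^{-1/2}$,

$$
\int_0^\infty\rho^{2b}e^{-(1+\alpha)\rho^2}2\rho\,d\rho=b!\,\kappa^{2b+2},\qquad
\int_{\mathbb R}\zeta^{2b}e^{-(1+\alpha)\zeta^2}\frac{d\zeta}{\sqrt\pi}=\frac{(2b)!}{4^bb!}\,\kappa^{2b+1}. \tag{18}
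$$

Thus (17) is a polynomial in $\kappa$ with rational coefficients. Its even powers come from $P$ and its odd powers from $Q$. Since $\kappa$ is transcendental, $F'(0)=0$ forces $P\equiv Q\equiv0$.

The polynomials $e^{\zeta^2}h_b^2$ have distinct degrees, so they are linearly independent. Hence $Q\equiv0$ implies that $n_1,n_2\in\{n,n'\}$, and that $c_0\in\{0,1,2\}$ counts how many of them equal $n'$.

The identity $P\equiv0$ now equates two sums of two squared radial modes. Each $e^{\rho^2}\chi_{bl}^2$ is a polynomial in $\rho^2$, with lowest power $|l|$, degree $d=2b+|l|$, and positive extreme coefficients. Moreover, $\int\rho^2\chi_{bl}^2=d+1$. We compare the two sums in three ways:

- The lowest powers give $|m-k|=m$.
- The highest powers show that the larger degree is the same on both sides.
- The moments of $\rho^2$ show that the sum of the degrees is the same on both sides.

The two pairs of degrees therefore coincide, and $\chi_{j_2,m-k}^2$ cancels a term on the other side. The lowest powers of the remaining two terms give $k=0$. It follows that $j_1,j_2\in\{j,0\}$, with exactly $c_0$ of them equal to $0$. These are the pairs (11).

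For every other pair, $F$ has only isolated zeros. There are countably many pairs, which proves the first claim. For $|\beta|\le1/4$, the energy $E$ is bounded and $\lambda_0$ is bounded away from zero, so only finitely many pairs can have total energy $2E$. This proves the second claim. ∎

It remains to satisfy $|A|>2B$. If $D\ne0$, this holds for any $a$ once $|\Gamma_0|$ is large enough. Alternatively, take $\Gamma_0=0$ and let $a\to0$. Then $B\to0$ and $A\to K\int|v|^5$, where

$$
K=\tfrac52(X+Y)-XY-1,\qquad
X=\frac{\int\chi_{0m}^3\chi_{jm}^2}{\int\chi_{0m}^5},\qquad
Y=\frac{\int|h_{n'}|^3h_n^2}{\int|h_{n'}|^5}. \tag{19}
$$

Hence **if $K\ne0$, the criterion holds with $\Gamma_0=0$ for all small $a>0$.**

The quantity $K$ is analytic in $\beta$. Indeed, the modes are analytic in $\beta$ with values in $L^2\cap L^\infty$. The axial modes solve an analytic ordinary differential equation, so they are jointly analytic in $(\zeta,\beta)$, and their simple zeros move analytically. Splitting the integrals in $Y$ at the zeros of $h_{n'}$ removes the absolute values.

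### 3.4. Stacks of co-rotating rings

*Proof of Theorem 2.* Choose $j=1$, $n=s-1$ and $n'=s$. By Sturm's theorem, the zeros of $h_{s-1}$ and $h_s$ strictly interlace. All $s$ terms in (10) therefore equal $+1$. At $\beta=0$ we have $\lambda_0=2$ and $E=m+2s+2$, and $\varphi_0$ is proportional to (5).

By Lemma 3, the doublet is nonresonant for small $\beta\ne0$. At $\beta=0$, Eq. (18) expresses $D$ as a product of two nonzero polynomials in $\kappa$ with rational coefficients. Hence $D\ne0$ for small $\beta$. Choose $\Gamma_0$ so that $|A|>2B$. Lemmas 1 and 2 give the stable hopfions. For each small $\eta$ they occupy an open set of $(\lambda,\gamma,\mu)$, and $\gamma=\eta\Gamma$ tends to zero with the amplitude.

For the last assertion, we evaluate $X$ at $\beta=0$. With $t=\rho^2$, we have $\chi_{1m}^2/\chi_{0m}^2=(t-m-1)^2/(m+1)$. The weight $\chi_{0m}^5\propto t^{5m/2}e^{-5t/2}$ has mean $m+\frac25$ and variance $\frac25m+\frac4{25}$. Therefore

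$$
X=\frac{10m+13}{25(m+1)}\in\Big(\frac25,\frac{13}{25}\Big],\qquad
K=\Big(\frac52X-1\Big)+\Big(\frac52-X\Big)Y>0.
$$

Thus, for small $a$, the inequality $|A|>2B$ holds at $\beta=\Gamma_0=0$. By continuity it holds for small $\beta$, and we may take $\Gamma=0$. ∎

### 3.5. Arbitrary twist near any aspect ratio

To approach an arbitrary aspect ratio, we use doublets with large $j$ and $n'$. Their twist can still be prescribed.

**Lemma 4.** *The following holds at $\beta=0$, and at every $\beta$ outside a countable set. For each $s\ge1$ there are an index $n$ and infinitely many $n'$ of the opposite parity such that $h_n$ and $h_{n'}$ have no common zero and $|S(n,n')|=s$.*

*Proof. Step 1: irrational ratios of nodes.* Let $n=p$ or $n=p+1$, where $p$ is an odd prime. At $\beta=0$ the zeros of $h_n$ are proportional to those of

$$
\mathrm{He}_n(x)=\sum_{0\le b\le n/2}\frac{(-1)^bn!}{2^bb!\,(n-2b)!}\,x^{n-2b}.
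$$

Every coefficient with $b\ge1$ is divisible by $p$ exactly once. By Eisenstein's criterion, $\mathrm{He}_{p+1}(x)$ and $\mathrm{He}_p(x)/x$ are irreducible over $\mathbb Q$. (This is a special case of a classical result of Schur.)

Suppose that two distinct positive roots of one of these polynomials, $R$, had a rational ratio $q>1$. The irreducible polynomials $R(x)$ and $R(qx)$ would share a root and so be proportional. The finite set of roots would then be invariant under multiplication by $q$, which is impossible.

Thus the ratios of distinct positive zeros of $h_n$ are irrational at $\beta=0$. These ratios are analytic in $\beta$, so each takes a given rational value only on a discrete set. Outside a countable set of $\beta$, they are all irrational, for all the above $n$. Fix such a $\beta$.

*Step 2: a sum of square waves.* Choose such an $n$ with the parity of $s-1$, so large that $r=\lfloor n/2\rfloor$ satisfies $2\sqrt r-1\ge s+1$. Put $C=\sin$ for even $n$ and $C=\cos$ for odd $n$. Define

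$$
J(t)=\sum_{\zeta:\,h_n(\zeta)=0}\operatorname{sgn}\big[h_n'(\zeta)C(t\zeta)\big]=J_0+2I(t),\qquad t>0.
$$

Here $J_0\in\{0,\pm1\}$ comes from a possible zero at the origin, and $I$ is the sum over the $r$ positive zeros. We consider values of $J$ only away from its jumps. They have the parity of $s-1$.

The function $I$ is a sum of $r$ square waves with pairwise incommensurate periods. No two waves jump together, so $J$ changes in steps of $\pm4$. Each wave has zero mean over $t>0$. So does the product of two different waves, by equidistribution of an irrational flow on the two-torus. Hence $I$ has mean $0$ and mean square $r$.

For some sign $\sigma$, it follows that $\sigma I\ge\sqrt r$ at one point and $\sigma I\le0$ at another. Between these points $\sigma J$ passes, in steps of $\pm4$, from a value at least $s+1$ to a value at most $1$. By parity, the latter value is at most $s-1$. So $\sigma J$ equals $s-1$ or $s+1$ at some $t_0$ that is not a jump. Consequently there is a sign $\sigma'$ with

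$$
|1-\sigma'J(t_0)|=s. \tag{20}
$$

*Step 3: choice of $n'$.* Let $n'$ have parity opposite to $n$, and put $t'=\sqrt{2e_{n'}}$. Variation of constants in the equation for $h_{n'}$ gives, uniformly on bounded intervals and up to a positive factor,

$$
h_{n'}(\zeta)\propto(-1)^{\lfloor n'/2\rfloor}C(t'\zeta)+O(1/t'). \tag{21}
$$

The sign follows because $h_{n'}$ has $\lfloor n'/2\rfloor$ positive zeros. Restrict $n'$ to the class modulo $4$ for which this sign equals $\sigma'$. In this class the numbers $t'$ tend to infinity, and their gaps tend to zero.

By Dirichlet's simultaneous approximation theorem, there are arbitrarily large $t$ such that $(t-t_0)\zeta$ is as close to $2\pi\mathbb Z$ as desired at all zeros $\zeta$ of $h_n$. Because the gaps tend to zero, the same is true for infinitely many $t'$. For these $n'$, Eq. (21) shows that $h_{n'}$ is nonzero at every zero of $h_n$, with the sign of $\sigma'C(t_0\zeta)$.

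Finally, $h_nh_{n'}$ is odd, is positive for large $\zeta$, and has only simple zeros. The signs of its derivative at its zeros therefore sum to $1$. Separating the zeros of the two factors gives $S(n,n')+\sigma'J(t_0)=1$. The claim follows from (20). ∎

*Proof of Theorem 1.* We first show that at $\beta=0$, with $m$ and $n$ fixed,

$$
K\to-1\qquad\text{as }j,n'\to\infty. \tag{22}
$$

We use the following standard facts about Laguerre and Hermite functions [16,17]:

- The functions $\chi_{jm}$ are uniformly bounded, and $\chi_{jm}(\rho)\to0$ for each $\rho>0$ as $j\to\infty$.
- The functions $h_{n'}$ are uniformly bounded, and $h_{n'}=O(n'^{-1/4})$ uniformly for $|\zeta|\le\sqrt{n'}$.
- For $p>4$, $\|h_{n'}\|_{L^p}$ lies between two positive multiples of $n'^{-1/12-1/(6p)}$.

The first fact gives $X\to0$ by dominated convergence. The second shows that the numerator of $Y$ is $O(n'^{-3/4})$. The third shows that its denominator is of order $n'^{-7/12}$. Hence $Y\to0$, which proves (22).

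Let $\mathcal B$ consist of the exceptional values in Lemma 3 for all doublets, the exceptional values in Lemma 4, and the zeros of all functions $K(\beta)$ that do not vanish identically. This set is countable. Fix $\beta\notin\mathcal B$.

Fix $(m,s)$ and a target aspect ratio $\bar\lambda>0$. Take $n$ and a sequence $n'\to\infty$ from Lemma 4, and choose odd $j$ with $2j/n'\to\bar\lambda$. Then

$$
\lambda_0=\frac{2j+O(1)}{n'+O(1)}\to\bar\lambda.
$$

These doublets are nonresonant. For large $n'$, Eq. (22) gives $K(0)\ne0$, so $K(\beta)\ne0$ by the definition of $\mathcal B$.

Apply Lemmas 1 and 2 with $\Gamma=\Gamma_0=0$ and small $a$, reflecting $z$ if $S=-s$. They give stable $(m,s)$ hopfions in open sets of $(\lambda,\mu)$ arbitrarily close to $(\lambda_0,E)$. Since $\bar\lambda$ was arbitrary, the aspect ratios obtained form an open dense set. Intersecting these sets over all $(m,s)$ completes the proof. ∎

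### 3.6. Purely harmonic traps

*Proof of Theorem 3.* (a) We repeat the last argument at $\beta=0$, using only Lemmas 1 and 4. It remains to make $E$ exactly double.

Put $q=n'-n$ and take $n'$ so large that $q>n$. Choose an odd prime $j$ that does not divide $q$, with $2j/q\to\bar\lambda$. One of the first two primes above $\bar\lambda q/2$ will do. Both are asymptotic to $\bar\lambda q/2$ by the prime number theorem, and for large $q$ their product is too large to divide $q$.

Now $\lambda_0=2j/q$. A mode $(j_1,m,n_1)$ has energy $E$ exactly when $q(j-j_1)=j(n_1-n)$. By coprimality, $n_1=n+bq$ and $j_1=(1-b)j$ for an integer $b$. Nonnegativity of both indices leaves $b=0$ and $b=1$, which give $u$ and $v$.

(b) The real and imaginary parts of a hopfion are linearly independent eigenfunctions of $H_m+|\phi|^3$ with eigenvalue $\mu$. The lowest eigenvalue of this operator is simple. Hence $\mu$ is at least its third eigenvalue, counted with multiplicity. By the min-max principle, this is at least the third eigenvalue of $H_m$, which is $m+7/2$.

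The even and odd spectra of $H_m$ are $\{m+\frac32+2b\}$ and $\{m+\frac52+2b\}$, with $b=0,1,\dots$. Thus $\mu$ is at distance at least $1/2$ from one of them. Choose the sign in the reflected solution $\tilde\phi=\pm\phi(\rho,-\zeta)$ so that $\phi-\tilde\phi$ has that parity. Subtracting the two equations gives

$$
\tfrac12\|\phi-\tilde\phi\|\le\big\||\phi|^3\phi-|\tilde\phi|^3\tilde\phi\big\|\le4\max|\phi|^3\,\|\phi-\tilde\phi\|.
$$

If $\max|\phi|^3<1/8$, then $\phi$ is even or odd in $\zeta$. Its rings then form mirror pairs of opposite circulation, so its twist is zero. ∎

Part (b) shows that the isotropic HO trap must be deformed if hopfions are to exist at arbitrarily small amplitude. It also clarifies the cutoff reported in Ref. [9]. In the units of that paper, the computed branches reach zero norm at $\mu=(m+5/2)\omega$, but they cannot carry a vortex ring below $(m+7/2)\omega$.

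### 3.7. Scope of the results

The states constructed here have small norms, whereas the stable states of Ref. [9] have large ones. We have proved spectral stability, and make no claim of nonlinear stability for all times. The rings are counted in a ball holding all but an arbitrarily small fraction of the atoms, and further zeros in the far tail are not excluded.

The hopfions of Theorems 1 and 3(a) contain many rings of both signs, with net circulation $s$. Those of Theorem 2 have the minimal number of rings and are the natural candidates for experiments. The proofs do not estimate the widths of the stability windows. The existence and stability of hopfions with $s\ge2$ in the exactly isotropic HO trap remain open.

## 4. Conclusion

We have proved that the twist and vorticity of stable hopfions in a nearly harmonically trapped LHY superfluid are both unbounded. An arbitrarily small anisotropy and an arbitrarily weak Gaussian correction turn the isotropic HO trap into one that supports spectrally stable hopfions with every pair $(m,s)$. This goes beyond the numerically known ranges $s=1$, $m\le4$ in the HO trap [9] and $s=1$, $m\le7$ in the toroidal trap [8]. Near the aspect ratio $2$, the stable states can be chosen as stacks of exactly $s$ co-rotating rings, with the limiting shape (5). Hopfions of all charges also exist without the Gaussian correction when the aspect ratio is generic.

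**Data availability.** The work is analytical, and no data were generated.
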